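\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\C}{\mathcal C}

\begin{document}
\title{Sticky integer polymatroids need not be modular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite integer polymatroid is \emph{sticky} if any two of its integer extensions have an integer amalgam. The sticky conjecture of Poljak and Turz\'ik predicts that, for matroids, this happens only when all pairs of flats are modular. We show that its counterpart for integer polymatroids is false. We prove that an integer polymatroid of rank at most four is sticky exactly when all its modular cuts are principal; that the lines of any finite affine plane of order at least three form a sticky $2$-polymatroid which has no modular extension at all; and that every finite configuration of lines in rank four extends to a finite sticky one.
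\end{abstract}

\section{Introduction}

Two configurations of vectors which share a subconfiguration can be glued along it, by forming a pushout of vector spaces. If we remember only the ranks of sets of vectors, then gluing becomes delicate: two matroids may agree on their common elements and yet have no common extension. A matroid is called \emph{sticky} if this never happens to two of its extensions. Modular matroids are sticky, and in 1982 Poljak and Turz\'ik~\cite{PT} conjectured that there are no other finite examples.

They proved this in rank three. Following work of Bachem and Kern~\cite{BK} and of Bonin~\cite{Bonin}, Hochst\"attler and Wilhelmi~\cite{HW} showed that a matroid of rank four is sticky just when all its modular cuts are principal. They deduced that the sticky conjecture is equivalent to a conjecture going back to Kantor~\cite{Kantor}: that a finite matroid of rank four in which any two planes meet in a line has a modular extension. They also found non-modular sticky matroids, but these come from a completion process which does not terminate, and are infinite. The same question has been studied for real-valued polymatroids by Mat\'u\v s~\cite{Matus} and by Csirmaz~\cite{Csirmaz}, who showed that stickiness implies modularity on at most five elements.

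Between matroids and real-valued polymatroids lie the integer polymatroids. They describe configurations of flats in a matroid, just as matroids describe configurations of points~\cite{Helgason}, so that here the question asks along which finite configurations of flats matroids can always be glued. Our aim is to settle the sticky conjecture in this setting. It is false, and it fails already for twelve lines in rank four. As far as we know, this is the first finite non-modular sticky example in any of the three settings.

There are three theorems. The first extends the criterion of~\cite{HW} to all integer polymatroids of rank at most four, and shows that there is no counterexample of smaller rank. The second attaches a polymatroid of rank four to any finite linear space with at least three points on each line. This polymatroid is never modular, and is sticky unless the linear space contains a projective plane. Affine planes thus give counterexamples both to the sticky conjecture and to Kantor's conjecture for integer polymatroids. The third shows that such examples are not sporadic: stickiness places no restriction whatever on the configurations of lines which a finite polymatroid of rank four may contain.

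We should be clear about what is not proved. Our examples refute the conjecture for $k$-polymatroids for every $k \geqslant 2$, but they do not decide the original case $k=1$ of matroids. Nor are they counterexamples to the real-valued conjecture, since the proof of their stickiness uses the integrality of the two extensions.

\section{The results}

All sets will be finite. We often write unions by juxtaposition, and omit the braces around singletons. An \emph{integer polymatroid} on $N$ is an increasing function $f \colon 2^N \to \mathbb Z$ with $f(\emptyset) = 0$ which is submodular, meaning that the \emph{defect}
\[
\delta(S,T) = f(S) + f(T) - f(S \cup T) - f(S \cap T)
\]
is never negative. Submodularity is equivalent to asking that, for each element $x$, the increment $f(xS) - f(S)$ be a decreasing function of $S \subseteq N \setminus x$. We call $f(S)$ the \emph{rank} of $S$, and $f(N)$ the rank of $f$. If every element has rank at most $k$, then $f$ is a \emph{$k$-polymatroid}.

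The \emph{closure} $\cl S$ is the set of all $x$ with $f(xS) = f(S)$, and a \emph{flat} is a set equal to its closure. The flats form a lattice in which meets are intersections. A pair of flats is \emph{modular} if its defect is zero, and $f$ is \emph{modular} if all pairs of flats are so. A \emph{modular cut} is a non-empty, upward-closed family of flats which contains the intersection of each modular pair of its members. It is \emph{principal} if it has a least member, or equivalently, if it is closed under all binary intersections.

An \emph{extension} of $f$ is an integer polymatroid on a larger set which restricts to $f$. Given extensions $f_1$ on $NX_1$ and $f_2$ on $NX_2$, with $N$, $X_1$ and $X_2$ pairwise disjoint, an \emph{amalgam} is a common extension of $f_1$ and $f_2$ to $NX_1X_2$. We say that $f$ is \emph{sticky} if an amalgam always exists. Note that an amalgam of two $k$-polymatroids is again a $k$-polymatroid.

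We begin with the standard obstruction to stickiness. One extension adds an intersection for two flats, whilst the other adds a configuration of V\'amos type which forbids that intersection. This idea is due to~\cite{PT,BK,Bonin,HW} for matroids, and to~\cite{Csirmaz} for real-valued polymatroids; we give a construction which keeps the ranks integral.

\begin{Prop}\label{prop:necessary}
Every modular cut of a sticky integer polymatroid is principal.
\end{Prop}

\begin{proof}
Let $\C$ be a non-principal modular cut of $f$. Among the pairs $F, F' \in \C$ with $F \cap F' \notin \C$, choose one of least defect $t$, and put $M = F \cap F'$. Since $\C$ is a modular cut, $t \geqslant 1$. We claim that
\begin{equation}\label{eq:gap}
f(P) > f(M) + t \qquad \text{whenever } M \subseteq P \in \C.
\end{equation}
It suffices to treat a minimal such $P$. As $P \neq M$, we may suppose that $P \not\subseteq F$. Then $P \cap F \notin \C$ by minimality, and $f(PF) > f(F)$ since $F$ is a flat. So
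\[
t \leqslant \delta(P,F) < f(P) - f(P \cap F) \leqslant f(P) - f(M),
\]
as claimed.

For $T \subseteq N$, let $p(T)$ be the least of the numbers $f(T) + t$ and $f(P)$, for $T \subseteq P \in \C$. Thus $p$ is increasing and bounded by $f(N)$, it agrees with $f$ on any set whose closure is in $\C$, and $p(M) = f(M) + t$ by~\eqref{eq:gap}. Moreover, $p$ is submodular. Indeed, if $p(T) = f(P)$ and $p(T') = f(P')$, for members $P \supseteq T$ and $P' \supseteq T'$ of $\C$, then either $P \cap P' \in \C$ or $\delta(P,P') \geqslant t$, and in both cases $f(P) + f(P') \geqslant p(T \cap T') + p(T \cup T')$. If instead $p(T) = f(T) + t$, we use
\[
f(T) + t + f(S) \geqslant \bigl(f(T \cap S) + t\bigr) + f(T \cup S),
\]
with $S = P'$ or $S = T'$ according to how the minimum for $T'$ is attained. Finally,
\[
p(T) - f(T) = \min\Bigl(t,\ \min_{P \in \C}\bigl(f(PT) - f(T)\bigr)\Bigr)
\]
is non-negative and decreasing in $T$. So we obtain an extension of $f$ by one element $x$ on setting $f_1(xT) = p(T)$.

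The second extension has two new elements $u$ and $v$. Put $s = f(N)$, and define
\[
f_2(uT) = f_2(vT) = p(MT) + s, \qquad f_2(uvT) = p(M) + 2s + 1.
\]
These functions of $T$ are increasing and submodular. The increments of $u$ over $T$ and over $vT$ are respectively
\[
p(MT) - f(T) + s \qquad \text{and} \qquad p(M) - p(MT) + s + 1,
\]
and both are non-negative and decreasing in $T$. By symmetry in $u$ and $v$, it remains to see that the first is at least the second; that is, that $2p(MT) > f(T) + p(M)$. We have $p(MT) \geqslant f(T)$ and $p(MT) \geqslant p(M)$. The former inequality is strict if $p(MT) = f(MT) + t$, and otherwise the latter is strict by~\eqref{eq:gap}. So $f_2$ is an extension of $f$.

Suppose that $h$ is an amalgam of $f_1$ and $f_2$. Since $x$ lies in the closures of both $F$ and $F'$, submodularity gives
\[
h(uxM) \leqslant h(uF) + h(uF') - h(uFF') = f(M) + t + s = p(M) + s,
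\]
and likewise with $v$ in place of $u$. But then
\[
2p(M) + 2s \geqslant h(uxM) + h(vxM) \geqslant h(uv) + h(xM) = 2p(M) + 2s + 1,
\]
which is absurd. So $f$ is not sticky.
\end{proof}

In small rank this is the only obstruction. For matroids, the following result is due to~\cite{PT} in rank three and to~\cite{HW} in rank four. As in~\cite{HW}, we use the formula for the \emph{proper amalgam}~\cite[Section~11.4]{Oxley}. The argument below does not require flats to be spanned by elements of rank one, and it is this freedom that will give us finite examples.

\begin{Thm}\label{thm:criterion}
An integer polymatroid of rank at most four is sticky if and only if all its modular cuts are principal. One of rank at most three is sticky if and only if it is modular.
\end{Thm}

\begin{proof}
Let $f$ have rank $r \leqslant 4$, and suppose that all its modular cuts are principal; this is certainly so if $f$ is modular. By Proposition~\ref{prop:necessary}, it is enough to show that $f$ is sticky, and that it is modular if $r \leqslant 3$.

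We first describe the non-modular pairs of flats. Let $(F,F')$ be one, with $f(F) \leqslant f(F')$, and write $M$ for its meet, $J$ for its join and $\delta$ for its defect. The two flats are incomparable, so that $f(F') < f(J) \leqslant r$. They cannot both have rank $r-1$, since $\{F, F', N\}$ would then be a non-principal modular cut. Hence
\[
2 \geqslant r - 2 \geqslant f(F) = f(M) + \delta + \bigl(f(J) - f(F')\bigr) \geqslant 2,
\]
and we conclude that
\begin{equation}\label{eq:shape}
r = 4, \qquad f(M) = 0, \qquad f(F) = 2, \qquad \delta = 1, \qquad f(J) = f(F') + 1.
\end{equation}
In particular, $f$ is modular if $r \leqslant 3$.

Now let $f_1$ and $f_2$ be extensions of $f$ to $NX_1$ and $NX_2$. For $A \subseteq X_1X_2$ we write $A_i = A \cap X_i$, and for a flat $G$ of $f$ we put
\[
\Phi(A,G) = f_1(A_1G) + f_2(A_2G) - f(G).
\]
For $T \subseteq N$, let $g(AT)$ be the least value of $\Phi(A,G)$ over the flats $G \supseteq T$. Then $g$ is integer-valued and increasing. It restricts to $f_1$, since when $A_2$ is empty the least value is $f_1(A_1 \cup \cl T) = f_1(A_1T)$; and similarly it restricts to $f_2$. We will show that it is submodular.

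Take sets $Z = AT$ and $Z' = A'T'$, and flats $F \supseteq T$ and $F' \supseteq T'$ at which the minima defining $g(Z)$ and $g(Z')$ are attained. Let $M$, $J$ and $\delta$ be the meet, join and defect of $(F,F')$, and put $W = A \cap A'$ and $U = A \cup A'$. We have
\begin{equation}\label{eq:sum}
g(Z) + g(Z') = \Phi(W,M) + \Phi(U,J) + d_1 + d_2 - \delta,
\end{equation}
where
\[
d_i = f_i(A_iF) + f_i(A'_iF') - f_i(U_iJ) - f_i(W_iM) \geqslant 0.
\]
We also have
\begin{equation}\label{eq:bounds}
g(Z \cap Z') \leqslant \Phi(W,M) \qquad \text{and} \qquad g(Z \cup Z') \leqslant \Phi(U,J).
\end{equation}
So there is nothing to prove unless $d_1 + d_2 < \delta$. In that case the pair $(F,F')$ is not modular, so that we may assume~\eqref{eq:shape}, and then $d_1 = d_2 = 0$. By~\eqref{eq:sum}, it now suffices to show that one of the two inequalities~\eqref{eq:bounds} is strict.

To this end, define for each flat $G$
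\[
m_i(G) = f(G) + f_i(W_i) - f_i(W_iG).
\]
Each $m_i$ is integer-valued and increasing, with $m_i(M) = 0$. Since
\[
\Phi(W,G) - \Phi(W,M) = f(G) - m_1(G) - m_2(G),
\]
and $M$ is the least flat, the first inequality of~\eqref{eq:bounds} is strict unless
\begin{equation}\label{eq:small}
m_1(G) + m_2(G) \leqslant f(G) \qquad \text{for every flat } G.
\end{equation}
We therefore assume~\eqref{eq:small}, and prove that the second is strict.

Two applications of submodularity give
\begin{align*}
f_i(A_iF) - f_i(W_iF) &\geqslant f_i(A_iJ) - f_i(W_iJ), \\
f_i(A'_iF') - f_i(W_iF') &\geqslant f_i(U_iJ) - f_i(A_iJ).
\end{align*}
Adding these and using $d_i = 0$, we find that $f_i(W_iF) + f_i(W_iF') \leqslant f_i(W_iJ) + f_i(W_iM)$. By submodularity this is an equality; and as $\delta = 1$, it says that
\begin{equation}\label{eq:screen}
m_i(F) + m_i(F') = m_i(J) + 1.
\end{equation}
Because $m_i$ is increasing, it follows that $m_i(F) \geqslant 1$ and $m_i(F') \geqslant 1$.

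Next, if $(G,G')$ is a modular pair of flats, then submodularity of $f_i$ yields $m_i(G) + m_i(G') \leqslant m_i(G \cap G') + m_i(G \vee G')$. So the flats $G$ with $m_i(G) = m_i(N)$ form a modular cut. If $m_i(N)$ were $1$, this cut would contain $F$ and $F'$ but not $M$, and so would not be principal. Thus
\begin{equation}\label{eq:two}
m_i(N) \geqslant 2 \qquad (i = 1,2).
\end{equation}

Since $f(F) = 2$, we see from~\eqref{eq:small} that $m_1(F) = m_2(F) = 1$, and then from~\eqref{eq:screen} that $m_i(F') = m_i(J)$. If $F'$ had rank $3$, then $J$ would be $N$, and~\eqref{eq:two} would give $m_1(F') + m_2(F') \geqslant 4$, contrary to~\eqref{eq:small}. So $f(F') = 2$ and $f(J) = 3$, and~\eqref{eq:small} forces $m_i(J) = m_i(F') = 1$. Now by~\eqref{eq:two},
\[
f_i(W_iN) - f_i(W_iJ) = 1 - \bigl(m_i(N) - m_i(J)\bigr) \leqslant 0.
\]
As $W_i \subseteq U_i$, it follows that $f_i(U_iN) = f_i(U_iJ)$ for $i = 1,2$; whence
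\[
g(Z \cup Z') \leqslant \Phi(U,N) = \Phi(U,J) - 1,
\]
as required. Thus $g$ is an amalgam of $f_1$ and $f_2$.
\end{proof}

To apply this, we need a finite polymatroid of rank four with non-modular pairs, none of which can be made to intersect. We obtain one by duality. A \emph{linear space} is a set of points together with a family of subsets, called lines, such that any two distinct points lie on exactly one line. We call it \emph{thick} if there are at least two lines and each has at least three points. A \emph{subspace} is a set of points containing the line through any two of its members. A subspace of a thick linear space is a \emph{projective plane} if it contains at least two lines, and any two of its lines meet.

Given a thick linear space $\mathcal S$ with set of lines $N$, we define $f_{\mathcal S} \colon 2^N \to \mathbb Z$ by
\[
f_{\mathcal S}(T) =
\begin{cases}
0 & \text{if $T$ is empty;} \\
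2 & \text{if $T$ consists of one line;} \\
3 & \text{if $T$ consists of two or more lines with a common point;} \\
4 & \text{otherwise.}
\end{cases}
\]
Thus the points of $\mathcal S$ play the part of planes in a three-dimensional geometry which has lines and planes, but no points.

\begin{Thm}\label{thm:examples}
Let $\mathcal S$ be a thick linear space.
\begin{enumerate}
\item[(i)] $f_{\mathcal S}$ is a non-modular $2$-polymatroid of rank four, in which any two distinct flats of rank three meet in a flat of rank two.
\item[(ii)] $f_{\mathcal S}$ is sticky if and only if no subspace of $\mathcal S$ is a projective plane.
\item[(iii)] If $\mathcal S$ is an affine plane of order $n \geqslant 3$, then $f_{\mathcal S}$ is sticky and has no modular extension.
\end{enumerate}
In particular, there is a non-modular sticky $2$-polymatroid with twelve elements.
\end{Thm}

\begin{proof}
Write $f = f_{\mathcal S}$. For (i), consider the increment of a line $\ell$ over a set $T$ not containing it. This is $2$ when $T$ is empty, and is $1$ or $2$ when $T$ is a singleton. When $f(T) = 3$, it is $0$ or $1$, according as $\ell$ does or does not pass through the common point of $T$; and when $f(T) = 4$, it is $0$. It is therefore non-negative and decreasing in $T$, so that $f$ is a $2$-polymatroid. By thickness, each point lies on at least two lines and no point lies on all of them. So $f$ has rank four, and its flats are
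\[
\emptyset, \qquad \text{the singletons}, \qquad \text{the pencils } [p] = \{\ell : p \in \ell\}, \qquad N,
\]
of ranks $0$, $2$, $3$ and $4$. Distinct pencils $[p]$ and $[q]$ meet in the line through $p$ and $q$, and form a modular pair. Two disjoint lines also form a modular pair, with meet $\emptyset$. The remaining incomparable pairs consist either of two lines which meet, or of a line and a pencil not containing it; all of these have meet $\emptyset$ and defect $1$. This proves (i).

For (ii), we use Theorem~\ref{thm:criterion}. Suppose that $\C$ is a non-principal modular cut; in particular, $\emptyset \notin \C$. Let $\Sigma$ be the set of points $p$ with $[p] \in \C$. A line with two points in $\Sigma$ belongs to $\C$, being the meet of a modular pair of pencils; and a line belonging to $\C$ is contained in $\Sigma$, since $\C$ is upward-closed. So $\Sigma$ is a subspace, and $\C$ consists of $N$, the pencils of the points of $\Sigma$, and the lines of $\Sigma$. If $\Sigma$ were empty, a point or a line, then $\C$ would be principal; so $\Sigma$ contains at least two lines. No two of its lines are disjoint, for they would form a modular pair in $\C$ with meet $\emptyset$. Thus $\Sigma$ is a projective plane. Conversely, if a subspace $\Sigma$ is a projective plane, then our list of modular pairs shows that $N$, the pencils of the points of $\Sigma$ and the lines of $\Sigma$ form a modular cut, which has no least member.

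For (iii), let $\mathcal S$ be an affine plane of order $n \geqslant 3$, and suppose that a subspace $\Sigma$ is a projective plane. Its lines have $n$ points, so that $|\Sigma| = n^2 - n + 1$. Fix a line of $\Sigma$. None of the $n-1$ other lines parallel to it lies in $\Sigma$, and so each meets $\Sigma$ in at most one point. Hence $|\Sigma| \leqslant 2n - 1$, which is impossible for $n \geqslant 3$. So $f$ is sticky by (ii).

Finally, choose distinct lines $a$ and $b$ through a point $p$, and distinct parallel lines $c$ and $d$ in a third direction, neither passing through $p$. Then
\[
f(ab) = f(ac) = f(ad) = f(bc) = f(bd) = 3, \qquad f(cd) = f(abc) = f(abd) = 4,
\]
which is the V\'amos configuration. In a modular extension, $\cl a \cap \cl b$ would have rank $2 + 2 - 3 = 1$. It would be contained in $\cl(ac) \cap \cl(bc)$, which has rank $3 + 3 - 4 = 2$ and so equals $\cl c$; and similarly it would be contained in $\cl d$. But $\cl c \cap \cl d$ has rank $0$, so there is no such extension. The last assertion of the theorem is the case $n = 3$.
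\end{proof}

We have just seen that the V\'amos configuration, which lies in no modular polymatroid, does lie in a finite sticky one. Our last result says that the same is true of any configuration of lines in rank four. Here, by a \emph{configuration of lines}, we mean an integer polymatroid in which each element has rank two, and each pair of distinct elements has rank at least three.

We use two classical facts. By the theorem of Bruck and Ryser~\cite{BR}, if $n \equiv 1$ or $2 \pmod 4$ is the order of a projective plane, then $n$ is a sum of two squares; in particular, no projective plane has order congruent to $6$ modulo $8$. By a theorem of Wilson~\cite{Wilson}, for every simple graph $H$ with at least one edge, there are arbitrarily large complete graphs whose edges can be partitioned into copies of $H$.

\begin{Thm}\label{thm:embedding}
Every configuration of lines of rank at most four extends to a finite configuration of lines of rank four which is sticky and not modular.
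\end{Thm}

\begin{proof}
Let $f$ be such a configuration on $N$, which we may take to be non-empty. For $\ell \in N$, let $B_\ell$ be the set of flats of rank three containing $\ell$. A set $T \subseteq N$ with at least two elements lies in exactly one flat of rank three if $f(T) = 3$, and in none if $f(T) = 4$. So, for any such $T$,
\begin{equation}\label{eq:blocks}
\Bigl|\bigcap_{\ell \in T} B_\ell\Bigr| = 4 - f(T).
\end{equation}
Choose $k \equiv 7 \pmod 8$ at least as large as every $|B_\ell|$, and enlarge each $B_\ell$ to a set of size $k$ by adding new points which belong to no other $B_{\ell'}$. This leaves~\eqref{eq:blocks} true. In particular, the complete graphs on the sets $B_\ell$ have no edges in common; let $H$ be their union.

By Wilson's theorem, the edges of some complete graph with more than $k$ vertices can be partitioned into copies of $H$. Taking as lines the images of the sets $B_\ell$ in all of these copies, we obtain a thick linear space $\mathcal S$ in which every line has $k$ points. A subspace which was a projective plane would have order $k - 1 \equiv 6 \pmod 8$, and so there is none. By Theorem~\ref{thm:examples}, the configuration of lines $f_{\mathcal S}$ has rank four, and is sticky but not modular. By~\eqref{eq:blocks}, its restriction to the lines coming from any one copy of $H$ is isomorphic to $f$.
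\end{proof}

\end{document}
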